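\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{SM}}}
\newcommand{\cma}{c_{\mathrm{Ma}}}
\newcommand{\sma}{s_{\mathrm{Ma}}}
\DeclareMathOperator{\BPD}{BPD}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sh}{sh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A counting rule for SSM classes]{Segre--Schwartz--MacPherson classes and pairs of bumpless pipe dreams}
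\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Segre--Schwartz--MacPherson classes of Schubert cells form a basis of the cohomology of the Grassmannian. Their Schubert coefficients alternate in sign, as conjectured by Feh\'er and Rim\'anyi and proved geometrically by Aluffi, Mihalcea, Sch\"urmann and Su, but that proof does not supply a combinatorial rule for the coefficients. We give a cancellation-free rule for every Schubert cell in every Grassmannian: up to its sign, each coefficient counts an explicit set of pairs of bumpless pipe dreams. We obtain a rule of the same kind for the Segre--Mather classes of Schubert varieties. The proof writes these classes as sums of Stanley symmetric functions, weighted by principal specializations of Schubert polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Chern--Schwartz--MacPherson (CSM) classes extend the total Chern class of the tangent bundle to singular and noncompact varieties \cite{MacPherson}. Dividing the CSM class of a subvariety by the Chern class of the ambient manifold gives its Segre--Schwartz--MacPherson (SSM) class. SSM classes are compatible with transverse pullback, so those of the Schubert cells $\Omega^\mu$ in a Grassmannian govern the Euler characteristics of degeneracy loci. Feh\'er and Rim\'anyi \cite{FR} studied them from this point of view. Write their expansion in Schubert classes as
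\begin{equation}\label{eq:b}
\ssm(\Omega^\mu)=\sum_\lambda(-1)^{|\lambda|-|\mu|}\,b_{\lambda\mu}\,\sigma_\lambda .
\end{equation}
Feh\'er and Rim\'anyi conjectured that $b_{\lambda\mu}\geq0$. Aluffi, Mihalcea, Sch\"urmann and Su proved this using the effectivity of characteristic cycles \cite{AMSSsegre}.

This leaves the problem of saying what the integers $b_{\lambda\mu}$ count. The symmetrization and residue formulas of \cite{FR} involve cancellation. So does the evaluation by the Chevalley rule of the formula of Mihalcea and Singh \cite{MS} for Mather classes of Schubert varieties. For a single rank condition there are formulas in terms of binomial determinants \cite{LLT,PP}. There are also Pieri rules \cite{FGX} and a puzzle rule \cite{KZJ} for multiplying in the CSM and SSM bases, but they do not describe the change of basis \eqref{eq:b}. To our knowledge, no cancellation-free formula for general $b_{\lambda\mu}$ has been given. In this paper, we attach to each permutation $f\in S_{2m}$ a partition $\sh(f)$ and a second permutation $f^\sharp$, and we prove that for $m\geq|\lambda|$,
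\begin{equation}\label{eq:intro}
b_{\lambda\mu}=\sum_{\substack{f\in S_{2m},\ \mu\lhd\sh(f),\\ \ell(f)+\ell(f^\sharp)=m^2}}|\BPD_\lambda(f)|\cdot|\BPD(f^\sharp)|.
\end{equation}
Here $\BPD(w)$ is the set of bumpless pipe dreams of $w$, the subset $\BPD_\lambda(w)$ consists of those whose blank tiles form the Young diagram of $\lambda$, and $\lhd$ is a relation defined by matching brackets. The full statement is Theorem~\ref{thm:main}, which also covers the Segre--Mather classes of all Schubert varieties in Grassmannians.

The signed matrix in \eqref{eq:b} is inverse to the matrix of Schubert coefficients of the CSM classes of Schubert cells. The entries of the latter are nonnegative by a theorem of Huh \cite{Huh}, conjectured by Aluffi and Mihalcea \cite{AM}. Thus \eqref{eq:intro} inverts the Aluffi--Mihalcea matrix without cancellation. It is not a rule for the entries of that matrix itself.

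Known results on Euler obstructions and Nash blow-ups reduce the problem to the pushforward of one Segre class from the complete flag variety. We expand this Segre class in products of two Schubert polynomials, one for the tautological subbundle and one for the quotient. Each coefficient turns out to be a principal specialization of a Schubert polynomial, or zero, and each product pushes forward to a single Stanley symmetric function. These are the two factors in \eqref{eq:intro}.

Section~\ref{background} collects the results that we quote. Section~\ref{rule} states the rule. Its proof occupies Sections~\ref{stability}--\ref{proof}. Section~\ref{examples} treats a small Grassmannian and the open cell, and Section~\ref{future} lists some remaining questions.

\section{Background}\label{background}

We write permutations in one-line notation and multiply them as functions. The simple transpositions are $s_i$, and $\ell(w)$ is the length of $w$. For $a,b\in S_m$, the permutation $a\times b\in S_{2m}$ sends $i$ to $a(i)$ and $m+i$ to $m+b(i)$. We regard $S_m$ as the subgroup of $S_{2m}$ that fixes $m+1,\dots,2m$. A partition $\nu$ is identified with its diagram $\{(i,j):1\leq j\leq\nu_i\}$ in matrix coordinates, and $\nu'$ is its conjugate.

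\subsection{Schubert polynomials}

The facts in this subsection can be found in \cite{Macdonald} and \cite{FS}. Let $\partial_i=\partial_i^x$ be the divided difference $(1-s_i)/(x_i-x_{i+1})$. Set $\partial_w=\partial_{i_1}\cdots\partial_{i_r}$ for a reduced word $w=s_{i_1}\cdots s_{i_r}$. Then $\partial_u\partial_v$ equals $\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and is zero otherwise.

The double Schubert polynomials satisfy
\begin{equation}\label{eq:dd}
\partial_i^x\Sch_w(x,y)=\Sch_{ws_i}(x,y),\qquad -\partial_i^y\Sch_w(x,y)=\Sch_{s_iw}(x,y),
\end{equation}
where each right side is replaced by zero if its index is longer than $w$. If the Lehmer code of $w$ is a partition $\kappa$, then
\begin{equation}\label{eq:dominant}
\Sch_w(x,y)=\prod_{(i,j)\in\kappa}(x_i-y_j).
\end{equation}

Throughout, $w_0$ is the longest element of $S_m$. For $u\in S_m$ we have
\[
\Sch_u(x):=\Sch_u(x,0)=\partial_{u^{-1}w_0}(x_1^{m-1}x_2^{m-2}\cdots x_{m-1}),
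\]
and these polynomials form a basis for the span of the monomials dividing $x_1^{m-1}\cdots x_{m-1}$. The operator $\partial_{w_0}$ antisymmetrizes over $S_m$ and divides by $\prod_{i<j\leq m}(x_i-x_j)$. It satisfies
\begin{equation}\label{eq:adjoint}
\partial_{w_0}(g_1\cdot\partial_ug_2)=\partial_{w_0}(\partial_{u^{-1}}g_1\cdot g_2)\qquad(u\in S_m).
\end{equation}

The nilCoxeter algebra of $S_n$ has generators $\mathsf u_1,\dots,\mathsf u_{n-1}$, which satisfy the braid relations and $\mathsf u_j^2=0$. It has a basis $\{\mathsf u_w:w\in S_n\}$. Put
\[
H_i=(1+x_i\mathsf u_{n-1})\cdots(1+x_i\mathsf u_i),\qquad K_i=(1+x_i\mathsf u_{i-1})\cdots(1+x_i\mathsf u_1),
\]
with $K_1=1$. By Fomin and Stanley \cite{FS}, for $m<n$,
\begin{equation}\label{eq:FS}
H_1\cdots H_{n-1}=\sum_{w\in S_n}\Sch_w(x)\,\mathsf u_w,\qquad
H_1K_1\cdots H_mK_m=\sum_{w\in S_n}F_w(x_1,\dots,x_m)\,\mathsf u_w .
\end{equation}
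Here $F_w$ is the Stanley symmetric function, normalized to be the stable limit of $\Sch_w$. The involution $s_\lambda\mapsto s_{\lambda'}$ sends $F_w$ to $F_{w^{-1}}$.

\subsection{Bumpless pipe dreams}

A \emph{bumpless pipe dream} for $w\in S_n$ is a drawing of $n$ pipes in an $n\times n$ grid. Pipe $i$ enters from the right in row $i$, travels left and down, and leaves at the bottom of column $w(i)$. Two pipes may share a tile only by crossing there, and any two pipes cross at most once. Let $\BPD(w)$ be the set of these drawings. For $P\in\BPD(w)$, let $D(P)$ be its set of blank tiles, and put
\[
\BPD_\lambda(w)=\{P\in\BPD(w):D(P)=\lambda\}.
\]

\begin{theorem}[Lam, Lee and Shimozono \cite{LLS}]\label{thm:LLS}
For every $w\in S_n$,
\[
\Sch_w(x,y)=\sum_{P\in\BPD(w)}\ \prod_{(i,j)\in D(P)}(x_i-y_j),\qquad F_w=\sum_\lambda|\BPD_\lambda(w)|\,s_\lambda .
\]
\end{theorem}

The numbers $|\BPD_\lambda(w)|$ are the Edelman--Greene coefficients \cite{EG}. They vanish unless $|\lambda|=\ell(w)$.

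\subsection{Characteristic classes of Schubert cells}

Let $c_*$ be MacPherson's transformation from constructible functions to homology \cite{MacPherson}. It is additive and commutes with proper pushforward. It sends the local Euler obstruction $\Eu_Z$ of a closed subvariety $Z$ to the Chern--Mather class $\cma(Z)$. For a locally closed subset $U$ and a closed subvariety $Z$ of a smooth projective variety $M$, set
\[
\csm(U)=c_*(\mathbf 1_U),\qquad \ssm(U)=\frac{\csm(U)}{c(TM)},\qquad \sma(Z)=\frac{\cma(Z)}{c(TM)}.
\]
We identify the homology and the cohomology of $M$.

Suppose that $\pi\colon\widetilde Z\to Z$ is proper and birational, and that a subbundle $T\subset\pi^*TM$ agrees with the tangent bundle of $Z$ over a dense open set. Then $T$ defines a birational morphism from $\widetilde Z$ to the Nash blow-up of $Z$. The definition of $\cma$ and the projection formula give
\begin{equation}\label{eq:nash}
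\sma(Z)=\pi_*\bigl(c(\pi^*TM/T)^{-1}\cap[\widetilde Z]\bigr).
\end{equation}

Now let $M=\Gr(k,n)$. For a partition $\nu$ inside the $k\times(n-k)$ rectangle, let $E_\nu\subset\C^n$ be the span of the basis vectors $e_{n-k+i-\nu_i}$ for $1\leq i\leq k$. Its orbit under upper triangular matrices is the Schubert cell $\Omega^\nu$, of codimension $|\nu|$. Its orbit under lower triangular matrices is the cell $\Omega_\nu$, of dimension $|\nu|$. Their closures are $X^\nu$ and $X_\nu$. The classes $\sigma_\nu=[X^\nu]$ and $[X_\nu]$ form dual bases. We define $b_{\lambda\mu}$ by \eqref{eq:b}, and $p_{\lambda\nu}$ by
\begin{equation}\label{eq:p}
\sma(X^\nu)=\sum_\lambda(-1)^{|\lambda|-|\nu|}\,p_{\lambda\nu}\,\sigma_\lambda .
\end{equation}

\begin{theorem}[Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSSshadows}]\label{thm:dual}
We have
\[
\int_{\Gr(k,n)}\csm(\Omega_\lambda)\cdot\ssm(\Omega^\mu)=\delta_{\lambda\mu}.
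\]
\end{theorem}

\subsection{Euler obstructions}

The \emph{word} of $\nu$ is the string of $n$ brackets that has a closing bracket in each of the positions $i+\nu_{k+1-i}$, for $1\leq i\leq k$, and an opening bracket elsewhere. Match opening brackets with later closing brackets in the usual way. Some brackets may stay unmatched.

\begin{definition}
We write $\mu\lhd\nu$ if the word of $\mu$ is obtained from the word of $\nu$ by choosing a possibly empty set of matched pairs and exchanging the two brackets in each chosen pair.
\end{definition}

An exchange moves a closing bracket to the left, so $\mu\lhd\nu$ implies $\mu\subseteq\nu$. Enlarging the rectangle only adds unmatched brackets at the two ends, so $\lhd$ does not depend on $k$ and $n$.

\begin{example}
In $\Gr(2,4)$ the word of $(2,2)$ is \texttt{(())}. The exchanges produce \texttt{(())}, \texttt{()()}, \texttt{)()(} and \texttt{))((}. Hence $\mu\lhd(2,2)$ exactly for $\mu=(2,2),(2,1),(1),\varnothing$.
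\end{example}

Bressler, Finkelberg and Lunts \cite{BFL} proved that the intersection cohomology sheaf of $X^\nu$ has an irreducible characteristic cycle. Consequently the values of $\Eu_{X^\nu}$ are the Kazhdan--Lusztig polynomials of the Grassmannian evaluated at $1$; see \cite{Jones}. The inverse of the matrix of these polynomials was determined by Brenti \cite{Brenti}. Its description by matchings is in Brundan and Stroppel \cite{BS}. Together these results say the following.

\begin{theorem}[\cite{BFL,Brenti,BS}]\label{thm:euler}
As constructible functions on $\Gr(k,n)$,
\[
\mathbf 1_{\Omega^\mu}=\sum_{\nu:\ \mu\lhd\nu}(-1)^{|\nu|-|\mu|}\Eu_{X^\nu}.
\]
\end{theorem}

Applying $c_*$ and dividing by $c(T\Gr(k,n))$, we obtain
\begin{equation}\label{eq:bp}
b_{\lambda\mu}=\sum_{\nu:\ \mu\lhd\nu}p_{\lambda\nu}.
\end{equation}

\section{Tight permutations}\label{rule}

Fix $m\geq1$. To a partition $\nu$ inside the $m\times m$ square we attach two elements of $S_{2m}$:
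\begin{itemize}
\item the Grassmannian permutation $w_\nu$, which increases on $\{1,\dots,m\}$ and on $\{m+1,\dots,2m\}$ and has $w_\nu(i)=i+\nu_{m+1-i}$ for $i\leq m$;
\item the dominant permutation $d_\nu$, whose Lehmer code is $(m-\nu_m,\dots,m-\nu_1,0,\dots,0)$.
\end{itemize}
Their lengths are $|\nu|$ and $m^2-|\nu|$. Every $f\in S_{2m}$ factors uniquely as $f=w_\nu\,(a\times b)$ with $a,b\in S_m$, and then $\ell(f)=|\nu|+\ell(a)+\ell(b)$.

\begin{definition}\label{def:tight}
For $f=w_\nu\,(a\times b)$, put
\[
\sh(f)=\nu,\qquad f^\sharp=(w_0b^{-1}w_0)\,d_\nu\,a\in S_{2m}.
\]
We always have $\ell(f^\sharp)\geq m^2-\ell(f)$. We call $f$ \emph{tight} if equality holds.
\end{definition}

We can now state the rule.

\begin{theorem}\label{thm:main}
Let $\lambda,\mu,\nu$ index Schubert cells of any Grassmannian $\Gr(k,n)$, and choose a positive integer $m\geq|\lambda|$. Then
\begin{align}
p_{\lambda\nu}&=\sum_{\substack{f\in S_{2m}\text{ tight},\\ \sh(f)=\nu}}|\BPD_\lambda(f)|\cdot|\BPD(f^\sharp)|,\label{eq:mainp}\\
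b_{\lambda\mu}&=\sum_{\substack{f\in S_{2m}\text{ tight},\\ \mu\lhd\sh(f)}}|\BPD_\lambda(f)|\cdot|\BPD(f^\sharp)|.\label{eq:mainb}
\end{align}
\end{theorem}

\begin{example}\label{ex:five}
Take $\lambda=(2,1)$, $\mu=(1)$ and $m=3$. Table~\ref{tab:five} lists the permutations that contribute to \eqref{eq:mainb}. It gives $b_{(2,1),(1)}=2+1+1+1=5$.
\end{example}

\begin{table}[h]
\centering
\begin{tabular}{c c c c c}
$f$ & $\sh(f)$ & $f^\sharp$ & $|\BPD_{(2,1)}(f)|$ & $|\BPD(f^\sharp)|$\\ \hline
$142536$ & $(1)$ & $425136$ & $1$ & $2$\\
$125364$ & $(2)$ & $451236$ & $1$ & $1$\\
$314256$ & $(1,1)$ & $345126$ & $1$ & $1$\\
$135246$ & $(2,1)$ & $432156$ & $1$ & $1$
\end{tabular}
\medskip
\caption{The tight permutations in Example~\ref{ex:five}}
\label{tab:five}
\end{table}

A bumpless pipe dream determines its permutation. So each sum in Theorem~\ref{thm:main} counts pairs of tilings of a $2m\times2m$ grid, subject to conditions that can be checked in time polynomial in $m$. This has the following consequence.

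\begin{corollary}
For partitions written in unary, the functions $(\lambda,\mu)\mapsto b_{\lambda\mu}$ and $(\lambda,\nu)\mapsto p_{\lambda\nu}$ belong to $\#\mathsf P$.
\end{corollary}

\subsection{Stability}\label{stability}

We first show that we are free to change the Grassmannian.

\begin{lemma}\label{lem:stable}
We have
\begin{equation}\label{eq:inverse}
[X_\lambda]=\sum_\mu(-1)^{|\lambda|-|\mu|}\,b_{\lambda\mu}\,\csm(\Omega_\mu).
\end{equation}
The numbers $b_{\lambda\mu}$ and $p_{\lambda\mu}$ vanish unless $\mu\subseteq\lambda$, and they do not depend on $k$ and $n$.
\end{lemma}

\begin{proof}
The class $\csm(\Omega_\mu)$ is $[X_\mu]$ plus a combination of the classes $[X_\kappa]$ with $\kappa\subsetneq\mu$. Hence the CSM classes form a basis, and the expansion of $[X_\lambda]$ in this basis involves only partitions $\mu\subseteq\lambda$. By Theorem~\ref{thm:dual}, the coefficient of $\csm(\Omega_\mu)$ is $\int[X_\lambda]\cdot\ssm(\Omega^\mu)$. This proves \eqref{eq:inverse} and the vanishing of $b_{\lambda\mu}$.

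If $k'\geq k$ and $n'-k'\geq n-k$, there is a standard closed embedding $\Gr(k,n)\to\Gr(k',n')$ that carries each $\Omega_\mu$ isomorphically onto the cell with the same name. Pushing \eqref{eq:inverse} forward along it shows that $b_{\lambda\mu}$ is unchanged.

Finally, \eqref{eq:bp} expresses $p_{\lambda\mu}$ as $b_{\lambda\mu}$ minus the sum of the $p_{\lambda\nu}$ with $\mu\lhd\nu$ and $\nu\neq\mu$. Both claims about $p_{\lambda\mu}$ follow by descending induction on $\mu$.
\end{proof}

From now on $k=m$ and $n=2m$. Write $W=S_m\times S_m\subset S_n$, and let $w_P=w_0\times w_0$ be its longest element.

\subsection{The normal bundle}\label{normal}

Let $V_1\subset\dots\subset V_n=\C^n$ be the tautological flag on the complete flag variety $\Fl_n$, and put $x_i=-c_1(V_i/V_{i-1})$. Let $\pi\colon\Fl_n\to\Gr(m,n)$ send a flag to $V_m$. We identify $H^*(\Gr(m,n))$ with its image under $\pi^*$. Then
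\[
\sigma_\lambda=s_\lambda(x_1,\dots,x_m),\qquad \pi_*=\partial_{w_P}.
\]
Define the power series
\begin{equation}\label{eq:R}
R_\nu=\prod_{(i,j)\in\nu}\frac{1}{1-x_i+x_{n+1-j}},
\end{equation}
and let $R_\nu^{(e)}$ be its homogeneous part of degree $e$.

The next lemma is the type $A$ case of the formula of Mihalcea and Singh \cite{MS}. It rests on the description of the Nash blow-up by Richmond, Slofstra and Woo \cite{RSW}. We include the short argument to fix conventions.

\begin{lemma}\label{lem:normal}
For $e\geq0$, the following identity holds in $H^*(\Gr(m,n))$:
\[
\sum_{|\lambda|=|\nu|+e}p_{\lambda\nu}\,\sigma_\lambda=\partial_{w_P}\bigl(\Sch_{w_\nu w_P}(x)\,R_\nu^{(e)}\bigr).
\]
\end{lemma}

\begin{proof}
For $1\leq i,j\leq m$, put $\alpha_i=m+i-\nu_i$ and $\beta_j=m+1-j+\nu'_j$. The difference
\[
\beta_j-\alpha_i=\nu_i+\nu'_j-i-j+1
\]
is positive if $(i,j)\in\nu$ and negative otherwise. In particular, $w=\alpha_1\cdots\alpha_m\,\beta_m\cdots\beta_1$ is a permutation, and it increases on both halves of $\{1,\dots,n\}$.

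Let $B$ be the upper triangular group, and let $Z\subset\Fl_n$ be the closure of the $B$-orbit of the coordinate flag of $w$. This orbit maps isomorphically onto $\Omega^\nu$, so $\pi\colon Z\to X^\nu$ is birational. Since $n+1-w(i)=w_\nu w_P(i)$ for all $i$, we have $[Z]=\Sch_{w_\nu w_P}(x)$ by \cite[Chapter 10]{Fulton}.

Inside $\pi^*T\Gr(m,n)=\Hom(V_m,\C^n/V_m)$, consider the homogeneous subbundle
\[
T=\{\varphi:\ \varphi(V_i)\subset V_{n-\nu_i}/V_m\text{ for }1\leq i\leq m\}.
\]
At the coordinate flag of $w$, it is spanned by the elementary maps $e_{\alpha_i}\mapsto e_{\beta_j}$ with $j>\nu_i$. These are the elementary maps with $\beta_j<\alpha_i$, which span the tangent space of $\Omega^\nu$ at $E_\nu$. By $B$-equivariance, $T$ agrees with the tangent bundle of $\Omega^\nu$ over the whole orbit.

The quotient by $T$ has Chern roots $x_i-x_{n+1-j}$ for $(i,j)\in\nu$. The inverse of its total Chern class is therefore $\sum_e(-1)^eR_\nu^{(e)}$. Now compare \eqref{eq:nash} with \eqref{eq:p}.
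\end{proof}

\subsection{Expansion and pushforward}\label{expansion}

Put $y_j=-x_{n+1-j}$ for $1\leq j\leq m$, so that $R_\nu=\prod_{(i,j)\in\nu}(1-x_i-y_j)^{-1}$. For $j<m$, the operator $\partial_{n-j}$ is the divided difference in $y_j$ and $y_{j+1}$. Define
\[
\rho=\prod_{i=1}^m(x_iy_i)^{m-i},\qquad G_h=\partial_{w_Ph}\,\rho\quad(h\in W).
\]
Then $\partial_{w_P}\rho=1$, the polynomial $G_h$ is homogeneous of degree $\ell(h)$, and
\begin{equation}\label{eq:G}
G_{a\times b}=\Sch_{w_0a^{-1}w_0}(x_1,\dots,x_m)\,\Sch_{b^{-1}}(y_1,\dots,y_m).
\end{equation}
So the $G_h$ form a basis for the span of the monomials dividing $\rho$. We expand $R_\nu$ in this basis.

\begin{lemma}\label{lem:expand}
If $e\geq0$ and $|\nu|+e\leq m$, then
\[
R_\nu^{(e)}=\sum_{\substack{h\in W,\ \ell(h)=e,\\ w_\nu h\text{ tight}}}\bigl|\BPD\bigl((w_\nu h)^\sharp\bigr)\bigr|\,G_h .
\]
\end{lemma}

\begin{proof}
If $x_i$ or $y_i$ occurs in $R_\nu^{(e)}$, then $i\leq|\nu|$, and its exponent is at most $e\leq m-i$. Thus $R_\nu^{(e)}$ lies in the span of the $G_h$.

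For $h\in W$, put $h^\vee=w_Ph^{-1}w_P$. If $\ell(h')=\ell(h)$, then $\partial_{h^\vee}G_{h'}=\partial_{h^\vee}\partial_{w_Ph'}\rho$. This equals $1$ if $h^\vee w_Ph'=w_P$, that is, if $h'=h$, and it equals $0$ otherwise. Hence, when $\ell(h)=e$, the coefficient of $G_h$ in $R_\nu^{(e)}$ is the constant term of $\partial_{h^\vee}R_\nu$.

To compute this constant term, introduce the variables
\[
\xi_i=1-x_{m+1-i},\qquad \eta_j=-x_{m+j}\qquad(1\leq i,j\leq m).
\]
The factor of \eqref{eq:R} for the box $(i,j)$ is $1/(\xi_{m+1-i}-\eta_{m+1-j})$. Rotating the complement of $\nu$ in the $m\times m$ square through a half turn gives the partition $(m-\nu_m,\dots,m-\nu_1)$. So \eqref{eq:dominant} yields
\begin{equation}\label{eq:ratio}
R_\nu=\frac{\Sch_{d_\nu}(\xi,\eta)}{\prod_{i,j=1}^m(\xi_i-\eta_j)}.
\end{equation}
The denominator is $W$-invariant and has constant term $1$. We may therefore apply $\partial_{h^\vee}$ to the numerator alone.

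For $1\leq i,j<m$, we have
\[
x_i-x_{i+1}=\xi_{m-i}-\xi_{m-i+1},\qquad x_{m+j}-x_{m+j+1}=\eta_{j+1}-\eta_j .
\]
Thus $\partial_i=\partial^\xi_{m-i}$ and $\partial_{m+j}=-\partial^\eta_j$. If $h=a\times b$, then $h^\vee=(w_0a^{-1}w_0)\times(w_0b^{-1}w_0)$, and it follows that
\[
\partial_{h^\vee}=(-1)^{\ell(b)}\,\partial^\xi_{a^{-1}}\,\partial^\eta_{w_0b^{-1}w_0}.
\]

Let $f=w_\nu h$. By \eqref{eq:dd}, this operator sends $\Sch_{d_\nu}(\xi,\eta)$ to $\Sch_{f^\sharp}(\xi,\eta)$ if
\[
\ell(f^\sharp)=\ell(d_\nu)-\ell(a)-\ell(b)=m^2-\ell(f),
\]
and to zero otherwise. The displayed condition says that $f$ is tight. Taking the constant term sets every $\xi_i$ equal to $1$ and every $\eta_j$ equal to $0$. By Theorem~\ref{thm:LLS}, the result for tight $f$ is $|\BPD(f^\sharp)|$.
\end{proof}

\begin{remark}
The number $|\BPD(f^\sharp)|$ is the degree of a matrix Schubert variety \cite{KM}. In geometric terms, the lemma starts with the conormal space of $\Omega^\nu$, a linear space of matrices of staircase shape, and sweeps it out by row and column operations.
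\end{remark}

Next we push each $G_h$ forward. The result is a polynomial form of the fact, due to Knutson, Lam and Speyer \cite{KLS}, that the classes of certain positroid varieties are Stanley symmetric functions. We give a direct proof.

\begin{lemma}\label{lem:push}
For every $h\in W$,
\[
\partial_{w_P}\bigl(\Sch_{w_\nu w_P}(x)\,G_h\bigr)=F_{w_\nu h}(x_1,\dots,x_m).
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:adjoint} in each factor of $W$ gives
\[
\partial_{w_P}\bigl(\Sch_{w_\nu w_P}\cdot\partial_{w_Ph}\rho\bigr)
=\partial_{w_P}\bigl(\partial_{h^{-1}w_P}\Sch_{w_\nu w_P}\cdot\rho\bigr).
\]
Since $\ell(w_\nu h)=\ell(w_\nu w_P)-\ell(h^{-1}w_P)$, we have $\partial_{h^{-1}w_P}\Sch_{w_\nu w_P}=\Sch_{w_\nu h}$. It remains to prove
\begin{equation}\label{eq:stanley}
\partial_{w_P}\bigl(\rho\,\Sch_f(x)\bigr)=F_f(x_1,\dots,x_m)\qquad\text{for all }f\in S_n.
\end{equation}

We work in the nilCoxeter algebra. Let $\mathcal S$ and $\mathcal F$ be the first and second products in \eqref{eq:FS}. The element $K_i$ involves only generators of index at most $i-1$, so it commutes with $H_l$ for $l>i$. Hence $\mathcal F=H_1\cdots H_m\,K_1\cdots K_m$, and
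\[
\mathcal S=\mathcal F\,\mathcal Z,\qquad\text{where}\quad \mathcal Z=K_m^{-1}\cdots K_1^{-1}\,H_{m+1}\cdots H_{n-1}.
\]
Because $(1+x\mathsf u_j)^{-1}=1-x\mathsf u_j$, the element $\mathcal Z$ is a polynomial in $x_1,\dots,x_n$ with constant term $1$. Its degree in $x_i$ is at most $i-1$ for $i\leq m$, and at most $n-i$ for $i>m$. The exponent of $x_i$ in $\rho$ is $m-i$ for $i\leq m$, and $i-m-1$ for $i>m$. Therefore every exponent in every monomial of $\rho\mathcal Z$ is at most $m-1$.

Such a monomial is killed by $\partial_{w_P}$ unless its exponents are distinct within each of the two blocks of $m$ variables. In that case they are $0,1,\dots,m-1$ in each block, so the monomial has the same degree as $\rho$. Only the constant term of $\mathcal Z$ contributes in that degree. Thus $\partial_{w_P}(\rho\mathcal Z)=1$.

The coefficients of $\mathcal F$ are $W$-invariant, so $\partial_{w_P}(\rho\mathcal S)=\mathcal F\,\partial_{w_P}(\rho\mathcal Z)=\mathcal F$. Taking the coefficient of $\mathsf u_f$ gives \eqref{eq:stanley}.
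\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{proof}

Since $m\geq|\lambda|$, the partition $\lambda$ fits in the $m\times m$ square. If $|\nu|>|\lambda|$, both sides of \eqref{eq:mainp} are zero: the left side by Lemma~\ref{lem:stable}, and the right side because $\ell(f)\geq|\sh(f)|$.

Otherwise, put $e=|\lambda|-|\nu|$. By Lemma~\ref{lem:stable}, we may compute $p_{\lambda\nu}$ in $\Gr(m,2m)$. As $|\nu|+e\leq m$, Lemmas~\ref{lem:normal}, \ref{lem:expand} and \ref{lem:push} give
\begin{align*}
\sum_{|\kappa|=|\lambda|}p_{\kappa\nu}\,\sigma_\kappa
&=\sum_{\substack{h\in W,\ \ell(h)=e,\\ w_\nu h\text{ tight}}}\bigl|\BPD\bigl((w_\nu h)^\sharp\bigr)\bigr|\ \partial_{w_P}\bigl(\Sch_{w_\nu w_P}G_h\bigr)\\
&=\sum_{\substack{f\text{ tight},\ \sh(f)=\nu,\\ \ell(f)=|\lambda|}}|\BPD(f^\sharp)|\ F_f(x_1,\dots,x_m).
\end{align*}
In the cohomology of the Grassmannian, $s_\kappa(x_1,\dots,x_m)$ equals $\sigma_\kappa$ if $\kappa$ fits in the square, and vanishes otherwise. So by Theorem~\ref{thm:LLS}, the coefficient of $\sigma_\lambda$ in $F_f(x_1,\dots,x_m)$ is $|\BPD_\lambda(f)|$. This proves \eqref{eq:mainp}. Summing over all $\nu$ with $\mu\lhd\nu$, and using \eqref{eq:bp} in $\Gr(m,2m)$, gives \eqref{eq:mainb}. \qed

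\section{Special Cases}\label{examples}

Table~\ref{tab:gr24} gives the two matrices for $\Gr(2,4)$, with rows indexed by $\lambda$. Its entry $b_{(2,1),(1)}=5$ was computed in Example~\ref{ex:five}. By \eqref{eq:inverse}, the last row of the second matrix says that
\begin{align*}
[\Gr(2,4)]={}&\csm(\Omega_{22})-3\,\csm(\Omega_{21})+2\,\csm(\Omega_{2})\\
&+2\,\csm(\Omega_{11})-3\,\csm(\Omega_1)+\csm(\Omega_\varnothing).
\end{align*}

\begin{table}[h]
\centering
\begin{tabular}{c|cccccc}
$p$ & $\varnothing$ & $1$ & $2$ & $11$ & $21$ & $22$\\ \hline
$\varnothing$ & 1\\
$1$ & 0&1\\
$2$ & 0&1&1\\
$11$ & 0&1&0&1\\
$21$ & 0&2&1&1&1\\
$22$ & 0&0&0&0&2&1
\end{tabular}
\qquad
\begin{tabular}{c|cccccc}
$b$ & $\varnothing$ & $1$ & $2$ & $11$ & $21$ & $22$\\ \hline
$\varnothing$ & 1\\
$1$ & 1&1\\
$2$ & 1&2&1\\
$11$ & 1&2&0&1\\
$21$ & 2&5&2&2&1\\
$22$ & 1&3&2&2&3&1
\end{tabular}
\medskip
\caption{The numbers $p_{\lambda\nu}$ and $b_{\lambda\mu}$ for $\Gr(2,4)$}
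\label{tab:gr24}
\end{table}

For the open cell, only one permutation can contribute to each coefficient. The rule then reduces to a binomial determinant of the kind known for determinantal loci \cite{LLT,PP,FR}.

\begin{proposition}
If $\lambda$ has Frobenius coordinates $(\alpha_1,\dots,\alpha_r\mid\beta_1,\dots,\beta_r)$, then
\[
b_{\lambda\varnothing}=\det\left[\binom{\alpha_i+\beta_j}{\alpha_i}\right]_{i,j=1}^r .
\]
\end{proposition}

\begin{proof}
Suppose that $\varnothing\lhd\nu$. Then no matched pair in the word of $\nu$ lies within one half of the word, which forces $\nu$ to be a square $(t^t)$. Conversely, $\varnothing\lhd(t^t)$ for every $t$. For $\nu=(t^t)$, Cauchy's determinant gives
\begin{align*}
R_\nu&=\frac{\det[(1-x_i-y_j)^{-1}]_{i,j=1}^t}{\prod_{i<j\leq t}(x_i-x_j)(y_i-y_j)}\\
&=\sum_{\alpha,\beta}\det\left[\binom{\alpha_i+\beta_j}{\alpha_i}\right]s_A(x_1,\dots,x_t)\,s_B(y_1,\dots,y_t).
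\end{align*}
Here $\alpha$ and $\beta$ run over strictly decreasing sequences of $t$ nonnegative integers, $A_i=\alpha_i-t+i$, and $B_i=\beta_i-t+i$.

In the degrees allowed by Lemma~\ref{lem:expand}, formula \eqref{eq:G} shows that $s_As_B=G_{a\times b}$, where $w_0a^{-1}w_0$ and $b^{-1}$ are the Grassmannian permutations of shapes $A$ and $B$ with descent at $t$. For $f=w_\nu(a\times b)$, the inverse $f^{-1}$ increases on both halves. Its values above $m$ in the first half are the numbers $m+1+\beta_i$. Its values at most $m$ in the second half are the numbers $m-\alpha_i$. Hence $f^{-1}=w_{(\beta\mid\alpha)}$ and $F_f=s_{(\alpha\mid\beta)}$. The claim now follows from Lemma~\ref{lem:expand} and Theorem~\ref{thm:main}.
\end{proof}

\section{Future Directions}\label{future}

The alternation of signs in \eqref{eq:b} holds on every flag variety $G/P$ \cite{AMSSsegre}. Our argument uses the fact that the conormal bundle of a Grassmannian Schubert cell is the restriction of a homogeneous bundle on the complete flag variety. The other cominuscule spaces have the same property \cite{MS,RSW}, so the Lagrangian and maximal orthogonal Grassmannians are the natural next cases. For general Schubert cells in the complete flag variety the property fails, and we do not know a counting rule.

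It would also be interesting to have a counting rule for the Schubert coefficients of $\csm(\Omega_\lambda)$. Given such a rule, one could look for a sign-reversing involution that combines it with Theorem~\ref{thm:main} to prove Theorem~\ref{thm:dual}.

\end{document}
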